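\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}

\title{Sharper bounds for approximate homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

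\begin{document}

\begin{abstract}
Every triangle-free graph has an $\epsilon$-approximate homomorphism to a triangle-free graph whose order $M$ depends only on $\epsilon$. We prove that $\log M = O(\epsilon^2\log^3(1/\epsilon)/\delta)$, where $\delta$ is the constant in the triangle removal lemma at accuracy $\epsilon/C$. The previous bound was $\log M = O(\delta^{-2})$. The new bound extends to every forbidden graph. For triangles it meets the lower bound of Fox and Zhao up to a factor $O(\log^3(1/\epsilon))$ and a factor $O(\log(1/\delta))$ in the accuracy. For the arithmetic analogue in $\FF_p^n$ we determine the optimal exponent: the least dimension of the target space is $\epsilon^{1-1/c_p+o(1)}$, where $c_p$ is the constant from the tricolor sum-free problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph removal and approximate homomorphisms}

We compare the bounds in three statements about triangles in dense graphs. The first is due to Ruzsa and Szemer\'edi~\cite{RS78}.

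\begin{theorem}[Triangle removal lemma]\label{thm:TRL}
Given $\epsilon>0$, there is $\delta>0$ with the following property. If an $n$-vertex graph has fewer than $\delta n^3$ triangles, then some set of at most $\epsilon n^2$ edges meets all of them.
\end{theorem}

The second, which goes back to Tao~\cite{Tao06}, says that triangle-freeness has an approximate certificate of bounded size. We use the terminology of Fox and Zhao~\cite{FZ22}. An \emph{$\epsilon$-approximate homomorphism} from $G$ to $F$ is a map $V(G)\to V(F)$ that sends all but at most $\epsilon\abs{V(G)}^2$ edges of $G$ to edges of $F$.

\begin{theorem}[Triangle-free lemma]\label{thm:TFL}
Given $\epsilon>0$, there is $M$ such that any triangle-free graph admits an $\epsilon$-approximate homomorphism to some triangle-free graph of order at most $M$.
\end{theorem}

The third is a form of the $(6,3)$-theorem of~\cite{RS78}.

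\begin{theorem}[Diamond-free lemma]\label{thm:DFL}
Given $\epsilon>0$, there is a positive integer $N$ such that no graph with $n\ge N$ vertices and more than $\epsilon n^2$ edges has each of its edges in exactly one triangle.
\end{theorem}

\begin{definition}
We write $\delta_{TRL}(\epsilon)$, $M_{TFL}(\epsilon)$ and $N_{DFL}(\epsilon)$ for the best constants in these three theorems.
\end{definition}

None of the three functions is well understood. Both $1/\delta_{TRL}(\epsilon)$ and $N_{DFL}(\epsilon)$ are at least $(1/\epsilon)^{c\log(1/\epsilon)}$, by Behrend's construction~\cite{Beh46,RS78}, and at most a tower of height $O(\log(1/\epsilon))$, by a theorem of Fox~\cite{Fox11}. Much more is known about how they relate to each other. For small $\epsilon$,
\begin{equation}\label{eq:old}
\frac{\epsilon}{C}\,N_{DFL}(C\epsilon)\le \log M_{TFL}(\epsilon)\le \frac{C}{\delta_{TRL}(\epsilon/C)^{2}}.
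\end{equation}
The lower bound is due to Fox and Zhao~\cite{FZ22}. The upper bound is due to Hoppen, Kohayakawa, Lang, Lefmann and Stagni~\cite{HKLLS20}; see also \cite[Section 5]{FZ22}.

An extremal graph for Theorem~\ref{thm:DFL} with $N$ vertices has triangle density about $\epsilon/N$. So in terms of $\delta$, the lower bound in \eqref{eq:old} is at best of order $\epsilon^2/\delta$, while the upper bound is $\delta^{-2}$. We bring the upper bound down to the first expression, up to a power of $\log(1/\epsilon)$.

\begin{theorem}\label{thm:triangle}
There is a constant $C$ such that for all $0<\epsilon<1/2$, with $\delta=\delta_{TRL}(\epsilon/C)$,
\begin{equation}\label{eq:new-delta}
\log M_{TFL}(\epsilon)\le \frac{C\epsilon^2\log^3(1/\epsilon)}{\delta}
\end{equation}
and
\begin{equation}\label{eq:new-N}
\log M_{TFL}(\epsilon)\le C\epsilon\log^3(1/\epsilon)\, N_{DFL}\Bigl(\frac{\epsilon}{C\log(1/\delta)}\Bigr).
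\end{equation}
\end{theorem}

Inequality \eqref{eq:new-N} differs from the lower bound in \eqref{eq:old} only by constants and the two logarithmic factors. Thus it essentially determines $M_{TFL}$ from $N_{DFL}$ whenever $N_{DFL}$ grows moderately.

\begin{corollary}\label{cor:moderate}
If $N_{DFL}(\epsilon)\le\exp(\epsilon^{-o(1)})$ as $\epsilon\to0$, then
\[
\frac{\epsilon}{C}\,N_{DFL}(C\epsilon)\le\log M_{TFL}(\epsilon)\le \epsilon^{1-o(1)}N_{DFL}(\epsilon^{1+o(1)}).
\]
In particular, if $\log N_{DFL}(\epsilon)\sim a\log^{\beta}(1/\epsilon)$ for constants $a>0$ and $\beta>1$, then
\[
\log\log M_{TFL}(\epsilon)\sim\log N_{DFL}(\epsilon).
\]
\end{corollary}

The case $\beta=2$ is the one in which constructions of Behrend type are optimal. Under the same hypothesis, \eqref{eq:old} determines $\log\log M_{TFL}$ only up to a factor of $2$.

The proof of \eqref{eq:new-delta} keeps the outline of~\cite{HKLLS20}: find a partition whose reduced graph has few triangles, and apply the removal lemma to that reduced graph. There the partition comes from the Frieze--Kannan lemma~\cite{FK99}, which pays $\delta^{-2}$ in order to preserve all densities up to an additive error $\delta$. But we only need to preserve the fact that one density vanishes, so we can afford a constant multiplicative error as well. We prove a weak regularity lemma with this kind of error at cost $\delta^{-1}$. For a weighted graph of total weight $\epsilon$ its cost is only about $\epsilon^2/\delta$. A boosting argument then reduces the general problem to $O(\log(1/\epsilon))$ weighted graphs of total weight $\epsilon$.

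\medskip

The argument works for any forbidden graph $H$. Call $G$ \emph{$H$-homomorphism-free} if $H$ has no homomorphism to $G$. A \emph{homomorphic copy} of $H$ is the image of such a homomorphism.

\begin{definition}
Let $\delta_H(\epsilon)$ be the largest $\delta$ such that any $n$-vertex graph with fewer than $\delta n^{\abs{V(H)}}$ homomorphic copies of $H$ becomes $H$-homomorphism-free after the deletion of at most $\epsilon n^2$ suitable edges. Let $M_H(\epsilon)$ be the least $M$ such that any $H$-homomorphism-free graph admits an $\epsilon$-approximate homomorphism to an $H$-homomorphism-free graph of order at most $M$.
\end{definition}

The graph removal lemma says that $\delta_H(\epsilon)>0$. If $H$ is bipartite then trivially $M_H(\epsilon)=1$. The upper bound in the main theorem of Fox and Zhao \cite[Theorem 1.15]{FZ22} is $\log M_H(\epsilon)\le C\delta_H(\epsilon/C)^{-2}$. The later extension to pairs of graphs by Gishboliner, Hurley and Wigderson \cite[Proposition 1.10]{GHW25} has the same quadratic dependence, and we know of no better earlier bound.

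\begin{theorem}[Main theorem for graphs]\label{thm:main-graph}
Let $H$ be a non-bipartite graph. There is $C=C_H$ such that for all $0<\epsilon<1/2$,
\[
\log M_H(\epsilon)\le\frac{C\epsilon^2\log^3(1/\epsilon)}{\delta_H(\epsilon/C)}.
\]
\end{theorem}

Two questions are left open. We do not know whether the factor $\log(1/\delta)$ in \eqref{eq:new-N} can be removed. It arises in passing from the diamond-free lemma to the removal lemma, and it is a serious loss if $1/\delta_{TRL}$ grows exponentially or faster. Also, we prove no matching lower bound for graphs $H$ other than the triangle.

\subsection{Arithmetic analogue}

Fix a prime $p$. For $X,Y,Z\subseteq\FF_p^n$, a \emph{triangle} is a solution of $x+y+z=0$ in $X\times Y\times Z$. Green's arithmetic regularity lemma~\cite{Gre05} shows that the following two quantities are positive and finite.

\begin{definition}
Let $\delta_p(\epsilon)$ be the largest $\delta$ such that, for all $n$, whenever $X,Y,Z\subseteq\FF_p^n$ have fewer than $\delta p^{2n}$ triangles, all triangles can be destroyed by deleting at most $\epsilon p^n$ elements of each set.

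Let $m_p(\epsilon)$ be the least positive integer $m$ with the following property. For all $n$ and all $X,Y,Z\subseteq\FF_p^n$ with no triangles, there are a linear map $\phi\colon\FF_p^n\to\FF_p^m$ and sets $X',Y',Z'\subseteq\FF_p^m$ with no triangles such that each of $X\setminus\phi^{-1}(X')$, $Y\setminus\phi^{-1}(Y')$ and $Z\setminus\phi^{-1}(Z')$ has at most $\epsilon p^n$ elements.
\end{definition}

Define $c_p\in(0,1)$ by
\[
p^{1-c_p}=\inf_{0<t<1}t^{-(p-1)/3}(1+t+\dots+t^{p-1}).
\]
Building on the solution of the cap set problem, Fox and Lov\'asz \cite[Theorem 1]{FL17} proved that
\begin{equation}\label{eq:FL}
\delta_p(\epsilon)\ge(\epsilon/3)^{1+1/c_p}\qquad(0<\epsilon<1),
\end{equation}
and that this exponent is optimal. Fox and Zhao \cite[Theorem 1.25 and Corollary 1.26]{FZ22} proved that $m_p(\epsilon)\le27\delta_p(\epsilon/4)^{-2}$, and that as $\epsilon\to0$,
\begin{equation}\label{eq:old-arith}
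\epsilon^{1-1/c_p+o(1)}\le m_p(\epsilon)\le\epsilon^{-2-2/c_p+o(1)}.
\end{equation}
We close this gap.

\begin{theorem}[Main theorem in $\FF_p^n$]\label{thm:main-arith}
There is an absolute constant $C$ such that for every prime $p$ and all $0<\epsilon<1/2$, with $\delta=\delta_p(\epsilon/288)$,
\[
m_p(\epsilon)\le\frac{C\epsilon^2\log(1/\epsilon)\log^4(1/\delta)}{\delta}.
\]
\end{theorem}

Substituting \eqref{eq:FL} and comparing with the lower bound in \eqref{eq:old-arith} gives the following.

\begin{corollary}[Optimal exponent]
For fixed $p$ and $0<\epsilon<1/2$ we have $m_p(\epsilon)=O_p\bigl(\epsilon^{1-1/c_p}\log^5(1/\epsilon)\bigr)$. Consequently, as $\epsilon\to0$,
\[
m_p(\epsilon)=\epsilon^{1-1/c_p+o(1)}.
\]
\end{corollary}

For $p=2$ the exponent of $1/\epsilon$ is therefore about $11.24$, whereas the previous upper bound was about $26.48$. In this setting the role of the regularity lemma is played by a version of Croot--Sisask almost-periodicity~\cite{CS10} with multiplicative error.

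\subsection*{Organization}
Section~\ref{sec:boost} contains the boosting lemma used in both settings. Theorem~\ref{thm:main-graph} is proved in Section~\ref{sec:graphs}, Theorem~\ref{thm:triangle} and Corollary~\ref{cor:moderate} in Section~\ref{sec:triangles}, and Theorem~\ref{thm:main-arith} in Section~\ref{sec:arith}. Logarithms are natural unless a base is shown, and $0\log0=0$.

\section{Sparse versus dense}\label{sec:boost}

Suppose that we can cover most of the weight of every weighting of total weight $\epsilon$. The next lemma says that a vote among a few such covers then handles everything outside a set of measure $\epsilon$. The argument is Nisan's minimax proof of Impagliazzo's hard-core lemma~\cite{Imp95}, with the majority threshold changed to $1-1/k$.

\begin{lemma}[Boosting]\label{lem:boost}
Let $0<\epsilon<1/2$ and $k\ge1$. Let $\mu$ be a measure on a finite set $E$ with $\mu(E)\le3$, and let $\cS$ be a family of subsets of $E$. Suppose that for every $u\colon E\to[0,1]$ with $\int u\,d\mu\le\epsilon$ there is $S\in\cS$ with
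\[
\int_{E\setminus S}u\,d\mu\le\frac{\epsilon}{8k}.
\]
Let $T=\lceil3k\log(6/\epsilon)\rceil$. Then there are $S_1,\dots,S_T\in\cS$ such that the set of points missed by at least $T/k$ of them has measure at most $\epsilon$.
\end{lemma}

\begin{proof}
The admissible functions $u$ form a polytope and $\cS$ is finite. By the minimax theorem there is a random $S\in\cS$ such that $q(x)=\PP(x\notin S)$ satisfies $\int uq\,d\mu\le\epsilon/(8k)$ for every admissible $u$. Let $B=\{x:q(x)>1/(4k)\}$. Then $\mu(B)\le\epsilon/2$, since otherwise $u=\frac{\epsilon}{2\mu(B)}1_B$ would violate this inequality.

Take independent copies $S_1,\dots,S_T$ of $S$, and let $R_x$ be the number of them that miss $x$. For $x\notin B$,
\[
\PP(R_x\ge T/k)\le2^{-T/k}\,\EE\,2^{R_x}\le2^{-T/k}e^{T/(4k)}\le e^{-T/(3k)}\le\epsilon/6.
\]
So the expected measure of $\{x\notin B:R_x\ge T/k\}$ is at most $\epsilon/2$, and some outcome has the required property.
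\end{proof}

\section{Removal versus approximate homomorphisms: graphs}\label{sec:graphs}

Throughout this section $H$ is a non-bipartite graph with $v$ vertices and $k$ edges. In particular $v,k\ge3$.

A \emph{weighted graph} consists of a finite set $\Omega$, a probability measure $\pi$ on $\Omega$ with full support, and a symmetric function $w\colon\Omega^2\to[0,1]$, which need not vanish on the diagonal. Expectations over points of $\Omega$ refer to independent samples from $\pi$. Write
\[
t(H,w)=\EE\prod_{ij\in E(H)}w(x_i,x_j).
\]
For a partition $\cP$ of $\Omega$, let $w_\cP$ be obtained by averaging $w$ over each product of two parts. We may also regard $w_\cP$ as a weighted graph on the set of parts, and this does not change $t(H,w_\cP)$. Put
\[
\Ent(\cP)=\sum_{P\in\cP}\pi(P)\log\frac1{\pi(P)},\qquad b(a)=a\log\frac1a+(1-a)\log\frac1{1-a}.
\]
The function $b$ is concave on $[0,1]$ and increasing on $[0,1/2]$.

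For $a\ge0$ and $c>0$ let $D(a,c)=a\log(a/c)-a+c$, and let $D(0,0)=0$. The inequality $\log x\ge1-1/x$ at $x=\sqrt{a/c}$ gives
\begin{equation}\label{eq:D}
D(a,c)\ge(\sqrt a-\sqrt c)^2,\qquad\text{and hence}\qquad c\le2a+2D(a,c).
\end{equation}

\subsection{Weak regularity with multiplicative error}

We use the mean entropy potential from Fox's proof of the removal lemma~\cite{Fox11}. We penalize a partition by its entropy, so that splitting off a small set is cheap.

\begin{lemma}[Weak regularity]\label{lem:reg}
For every weighted graph $w$ and every $\lambda>0$ there is a partition $\cP$ with $\Ent(\cP)\le b(\EE w)/\lambda$ such that for all $f,g\colon\Omega\to[0,1]$,
\begin{equation}\label{eq:reg}
\EE f(x)w_\cP(x,y)g(y)\le2\,\EE f(x)w(x,y)g(y)+2\lambda\bigl(b(\EE f)+b(\EE g)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\cP)=\EE\,w_\cP\log w_\cP\le0$, and choose $\cP$ to maximize $\Phi(\cP)-\lambda\Ent(\cP)$. The trivial partition has value $(\EE w)\log(\EE w)\ge-b(\EE w)$. This gives the bound on $\Ent(\cP)$.

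Let $A,B\subseteq\Omega$, and let $\cQ$ be the refinement of $\cP$ by $A$ and $B$. Since $w_\cP$ is the conditional expectation of $w_\cQ$, we have $\EE D(w_\cQ,w_\cP)=\Phi(\cQ)-\Phi(\cP)$. By the choice of $\cP$ and the subadditivity of entropy,
\[
\EE D(w_\cQ,w_\cP)\le\lambda\bigl(\Ent(\cQ)-\Ent(\cP)\bigr)\le\lambda\bigl(b(\pi(A))+b(\pi(B))\bigr).
\]
By \eqref{eq:D}, we have $w_\cP\le2w_\cQ+2D(w_\cQ,w_\cP)$ pointwise. Integrate this over $A\times B$, using that $D\ge0$ and that $w_\cQ$ and $w$ have the same integral there. This proves \eqref{eq:reg} for $f=1_A$ and $g=1_B$.

For general $f$ and $g$, take $A=\{f>s\}$ and $B=\{g>s'\}$ with $s,s'$ independent and uniform in $[0,1]$. Average over $s$ and $s'$ and use the concavity of $b$.
\end{proof}

\begin{lemma}[Counting]\label{lem:count}
Let $0<\epsilon<1/2$ and $\delta>0$. Let $w$ be a weighted graph with $\EE w\le\epsilon$ and $t(H,w)=0$. Then there is a partition $\cP$ with
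\[
\Ent(\cP)\le\frac{2^{k+2}b(\epsilon)^2}{\delta}\qquad\text{and}\qquad t(H,w_\cP)<\delta.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $\lambda=\delta/(2^{k+2}b(\epsilon))$. The bound on $\Ent(\cP)$ follows. Order the edges of $H$. Let $t_l$ be defined like $t(H,w)$, but with $w_\cP$ in place of $w$ on the first $l$ edges. Thus $t_0=0$ and $t_k=t(H,w_\cP)$.

Let $ij$ be the $l$-th edge, and let $z$ be the tuple of variables other than $x_i$ and $x_j$. In both $t_{l-1}$ and $t_l$, the factors coming from the other edges multiply to $c_zf_z(x_i)g_z(x_j)$. Here $f_z$ collects the other edges at $i$, the function $g_z$ collects the other edges at $j$, and $c_z\in[0,1]$ collects the rest. Applying \eqref{eq:reg} for each $z$ gives
\[
t_l\le2t_{l-1}+2\lambda\,\EE_z\bigl[b(\EE f_z)+b(\EE g_z)\bigr].
\]
If $i$ has degree one, then $f_z\equiv1$ and $b(\EE f_z)=0$. Otherwise $f_z$ contains a factor $w$ or $w_\cP$, so $\EE_z\EE f_z\le\epsilon$, and concavity gives $\EE_zb(\EE f_z)\le b(\epsilon)$. The same holds for $g_z$. Hence $t_l\le2t_{l-1}+4\lambda b(\epsilon)$, and so $t_k\le4(2^k-1)\lambda b(\epsilon)<\delta$.
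\end{proof}

\subsection{Removal in weighted graphs}

We need a weighted removal lemma that loses no power of $\epsilon$. The random blow-up argument below is sketched in \cite[Section 5.1]{FZ22}. We give the details, since we also allow vertex weights.

\begin{lemma}\label{lem:weighted}
Let $\theta>0$, and let $w$ be a weighted graph on $\Omega$ with $t(H,w)<\delta_H(\theta)$. Then there is an $H$-homomorphism-free graph $F$ on $\Omega$, without loops, such that
\[
\EE\bigl[w(x,y)1_{xy\notin E(F)}\bigr]\le4k\theta.
\]
\end{lemma}

\begin{proof}
Asymptotics in this proof are as $n\to\infty$. Split $n$ vertices into classes $V_x$, for $x\in\Omega$, of sizes $(\pi(x)+o(1))n$. Form a random graph $\Gamma$ by joining distinct $a\in V_x$ and $a'\in V_y$ with probability $w(x,y)$, independently for all unordered pairs. For $x,y\in\Omega$ and $\psi\colon V(H)\to\Omega$, put
\[
p_{xy}=\pi(x)\pi(y)w(x,y),\qquad p_\psi=\prod_{i\in V(H)}\pi(\psi(i))\prod_{ij\in E(H)}w(\psi(i),\psi(j)).
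\]
An \emph{embedding over $\psi$} is an injective homomorphism $H\to\Gamma$ that sends each $i$ into $V_{\psi(i)}$. With probability $1-o(1)$, the following hold for every $\psi$.
\begin{enumerate}
\item[(i)] There are $(p_\psi+o(1))n^v$ embeddings over $\psi$.
\item[(ii)] For every $ij\in E(H)$ and every edge $aa'$ of $\Gamma$ with $a\in V_{\psi(i)}$ and $a'\in V_{\psi(j)}$, the number of these embeddings that send $(i,j)$ to $(a,a')$ is $(p_\psi/p_{\psi(i)\psi(j)}+o(1))n^{v-2}$.
\end{enumerate}
Indeed, these are the expected values, conditioned in (ii) on $aa'$ being an edge. Changing the status of one pair alters the count in (i) by $O(n^{v-2})$. Changing a pair other than $aa'$ alters the count in (ii) by $O(n^{v-3})$ if the pair meets $\{a,a'\}$, and by $O(n^{v-4})$ otherwise. The bounded differences inequality and a union bound give (i) and (ii).

Fix such a $\Gamma$ with $n$ large. By (i) there are $(t(H,w)+o(1))n^v<\delta_H(\theta)n^v$ homomorphisms $H\to\Gamma$, and hence fewer than $\delta_H(\theta)n^v$ homomorphic copies of $H$. So some set $R$ of at most $\theta n^2$ edges meets every homomorphic copy. Let $r_{xy}n^2$ be the number of ordered pairs in $V_x\times V_y$ that form an edge of $R$. Let $F$ consist of the pairs $xy$, with $x=y$ allowed for now, such that $r_{xy}<p_{xy}/(2k)$. Summing over ordered pairs,
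\[
\sum_{xy\notin E(F)}p_{xy}\le2k\sum_{x,y}r_{xy}\le4k\theta.
\]

Suppose that $\psi$ is a homomorphism from $H$ to $F$. Then $p_\psi>0$. By (ii), the number of embeddings over $\psi$ that use an edge of $R$ is at most
\[
\sum_{ij\in E(H)}r_{\psi(i)\psi(j)}n^2\Bigl(\frac{p_\psi}{p_{\psi(i)\psi(j)}}+o(1)\Bigr)n^{v-2}\le\Bigl(\frac{p_\psi}2+o(1)\Bigr)n^v.
\]
By (i), some embedding avoids $R$, a contradiction. So $F$ is $H$-homomorphism-free. In particular it has no loops, since a loop would give a constant homomorphism.
\end{proof}

\subsection{Constructing the approximate homomorphism}

We now verify the hypothesis of Lemma~\ref{lem:boost}. A partition of small entropy can have many tiny parts. We will discard them, and we first change the measure on the vertices so that they carry little edge weight.

\begin{proposition}\label{prop:sparse}
Let $0<\epsilon<1/2$, and put
\[
\delta=\delta_H\Bigl(\frac{\epsilon}{288k^2}\Bigr),\qquad K=\frac{2^{k+2}b(\epsilon)^2}{\delta}.
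\]
Let $G$ be an $H$-homomorphism-free graph on $n$ vertices, and let $u\colon E(G)\to[0,1]$ have sum at most $\epsilon n^2$. Then there are an $H$-homomorphism-free graph $F$ of order at most $e^{145kK}$ and a map $\phi\colon V(G)\to V(F)$ such that the edges not sent to edges of $F$ have total $u$-weight at most $\epsilon n^2/(8k)$.
\end{proposition}

\begin{proof}
Let $\theta=\epsilon/(288k^2)$. The weighted graph with one point and $w=\epsilon$ violates the conclusion of Lemma~\ref{lem:weighted}. Hence $\delta\le\epsilon^k$, and since $b(\epsilon)\ge\epsilon$ we have $K\ge1$.

Extend $u$ by zero to a symmetric function on $V(G)^2$. Define
\[
d(x)=\frac1n\sum_yu(x,y),\qquad\rho(x)=1+\frac{d(x)}\epsilon,\qquad Z=\frac1n\sum_x\rho(x),
\]
so that $1\le Z\le3$. Consider the weighted graph on $V(G)$ given by
\[
\pi(x)=\frac{\rho(x)}{Zn},\qquad w(x,y)=\frac{u(x,y)}{\rho(x)\rho(y)}.
\]
It has $t(H,w)=0$, and for all $x$ and $y$,
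\begin{equation}\label{eq:change}
\pi(x)\pi(y)w(x,y)=\frac{u(x,y)}{Z^2n^2},\qquad\sum_{y'}\pi(y')w(x,y')=\frac{d(x)}{Z\rho(x)}\le\epsilon.
\end{equation}
In particular $\EE w\le\epsilon$. Lemma~\ref{lem:count} gives a partition $\cP$ with $\Ent(\cP)\le K$ and $t(H,w_\cP)<\delta$. Lemma~\ref{lem:weighted}, applied to $w_\cP$, gives an $H$-homomorphism-free graph $F_0$ on the set of parts that misses weight at most $4k\theta=\epsilon/(72k)$.

Call a part \emph{small} if its measure is less than $e^{-144kK}$. Since $\Ent(\cP)\le K$, the small parts have total measure at most $1/(144k)$. By the degree bound in \eqref{eq:change}, the pairs meeting a small part contribute at most $2\epsilon/(144k)$ to $\EE w$. Obtain $F$ from $F_0$ by deleting the small parts and adding one isolated vertex. Let $\phi$ send the vertices in small parts to this new vertex, and every other vertex to its part. Then $F$ is $H$-homomorphism-free, its order is at most $e^{144kK}+1\le e^{145kK}$, and
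\[
\EE\bigl[w(x,y)1_{\phi(x)\phi(y)\notin E(F)}\bigr]\le\frac{\epsilon}{36k}.
\]
By \eqref{eq:change}, the missed edges have $u$-weight at most $\frac{Z^2n^2}2\cdot\frac{\epsilon}{36k}\le\frac{\epsilon n^2}{8k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-graph}]
Let $G$ be an $H$-homomorphism-free graph on $n$ vertices, and give each edge measure $n^{-2}$. Let $K$ be as in Proposition~\ref{prop:sparse}. Let $\cS$ be the family of all sets
\[
\{xy\in E(G):\phi(x)\phi(y)\in E(F)\},
\]
where $F$ is $H$-homomorphism-free of order at most $e^{145kK}$ and $\phi\colon V(G)\to V(F)$. By the proposition, Lemma~\ref{lem:boost} applies. It gives maps $\phi_t\colon V(G)\to V(F_t)$ for $1\le t\le T$, with $T=O(k\log(1/\epsilon))$, such that all but at most $\epsilon n^2$ edges of $G$ are missed by fewer than $T/k$ of them.

Define a graph $F$ on $V(F_1)\times\dots\times V(F_T)$ by joining two tuples if their $t$-th coordinates fail to be adjacent in $F_t$ for fewer than $T/k$ values of $t$. Then $(\phi_1,\dots,\phi_T)$ is an $\epsilon$-approximate homomorphism from $G$ to $F$. Given any $k$ edges of $F$, there is a coordinate $t$ in which all of them project to edges of $F_t$. A homomorphism $H\to F$ would therefore give a homomorphism $H\to F_t$, so $F$ is $H$-homomorphism-free. Finally, $b(\epsilon)\le\epsilon\log(e/\epsilon)$, so
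\[
\log\abs{V(F)}\le145kKT=O_k\biggl(\frac{\epsilon^2\log^3(1/\epsilon)}{\delta_H(\epsilon/(288k^2))}\biggr).
\]
As $\delta_H$ is nondecreasing, the theorem follows.
\end{proof}

\section{Diamond-free versus approximate homomorphisms: triangles}\label{sec:triangles}

To compare our bound with the lower bound in \eqref{eq:old}, we need to bound $1/\delta_{TRL}$ in terms of $N_{DFL}$. The next lemma does this by the cleaning and sampling argument of \cite{FL17} and \cite[Section 3]{FZ22}. Only the bookkeeping is different.

\begin{lemma}\label{lem:DFL}
Let $0<\epsilon\le1/100$ and $L=\log(1/\delta_{TRL}(\epsilon/2))$. Then $L\ge3$ and
\[
\frac{\epsilon}{\delta_{TRL}(\epsilon)}\le1000\,N_{DFL}\Bigl(\frac{\epsilon}{100L}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_{TRL}(\epsilon)$ and $\delta'=\delta_{TRL}(\epsilon/2)$. The graph $K_3$ shows that $\delta'\le\delta\le1/27$, so $L\ge3$. We may assume that $\epsilon/\delta\ge1000$. By the maximality of $\delta$, some graph $G_0$ on $n$ vertices has fewer than $2\delta n^3$ triangles and cannot be made triangle-free by deleting at most $\epsilon n^2$ edges.

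Let $\rho_j=2^{4-j}\delta/\epsilon$. For $j\ge1$, obtain $G_j$ from $G_{j-1}$ by repeatedly deleting an edge that currently lies in more than $\rho_jn$ triangles, until there is none. Let $d_jn^2$ be the number of edges deleted in this stage. Then $G_{j-1}$ has at least $d_j\rho_jn^3$ triangles. In particular $d_1\le2\delta/\rho_1=\epsilon/4$.

Let $J=\lceil\log_2(1/\delta')\rceil\le2L$. Since $\rho_J\le2^{-J}\le\delta'$, the graph $G_J$ has fewer than $\delta'n^3$ triangles, and so can be made triangle-free by deleting at most $\epsilon n^2/2$ edges. Therefore $d_1+\dots+d_J>\epsilon/2$, and $d_{j+1}\ge\epsilon/(8L)$ for some $j\ge1$. Put $\rho=\rho_j\le1/125$. Every edge of $G_j$ lies in at most $\rho n$ triangles, and $G_j$ has at least $\epsilon\rho n^3/(16L)$ triangles.

Let $N=\lfloor1/(6\rho)\rfloor$, so that $N\ge20$ and $N\rho\ge1/7$. Sample $N$ vertices of $G_j$ independently and uniformly, and join two indices in $\{1,\dots,N\}$ if the corresponding vertices are adjacent. A given triple of indices forms a triangle with probability at least $6\epsilon\rho/(16L)$. Conditioned on this, it shares an edge with another triangle with probability at most $3N\rho\le1/2$. Keep only the triangles that share no edge with another. In the resulting graph each edge lies in exactly one triangle, and the expected number of edges is at least
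\[
3\binom N3\frac{3\epsilon\rho}{16L}\ge\frac{9N^3}{8}\cdot\frac{\epsilon\rho}{16L}>\frac{\epsilon N^2}{100L}.
\]
Hence $N_{DFL}(\epsilon/(100L))>N\ge1/(7\rho_1)=\epsilon/(56\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Theorem~\ref{thm:main-graph} with $H=K_3$ gives \eqref{eq:new-delta} with some constant $C_1\ge50$. Lemma~\ref{lem:DFL}, applied at $\epsilon/C_1$, then gives
\[
\log M_{TFL}(\epsilon)\le1000C_1^2\,\epsilon\log^3(1/\epsilon)\,N_{DFL}\Bigl(\frac{\epsilon}{100C_1\log(1/\delta_{TRL}(\epsilon/(2C_1)))}\Bigr).
\]
The right sides of \eqref{eq:new-delta} and \eqref{eq:new-N} are nondecreasing in $C$, so both hold with $C=1000C_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moderate}]
By \cite[Theorem 1.12]{FZ22}, if $N_{DFL}(\epsilon)\le2^{\epsilon^{-c+o(1)}}$ for a fixed $0<c<1$, then $1/\delta_{TRL}(\epsilon)\le2^{\epsilon^{-c/(1-c)+o(1)}}$. Our hypothesis allows every $c$, so $\log(1/\delta_{TRL}(\epsilon/C))=\epsilon^{-o(1)}$. The displayed bounds now follow from \eqref{eq:old} and \eqref{eq:new-N}. If $\log N_{DFL}(\epsilon)\sim a\log^\beta(1/\epsilon)$ with $\beta>1$, then the logarithms of both bounds are asymptotic to $a\log^\beta(1/\epsilon)$.
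\end{proof}

\section{Removal versus approximate homomorphisms in $\FF_p^n$}\label{sec:arith}

All norms, expectations and convolutions on $\FF_p^n$ use the uniform probability measure, and implied constants are absolute. Let $\chi_\xi(x)=e^{2\pi i(\xi\cdot x)/p}$ and $\wh f(\xi)=\EE f\overline{\chi_\xi}$. The weighted triangle density is $\Lambda(f,g,h)=f*g*h(0)$.

\subsection{Almost-periodicity with multiplicative error}

The arithmetic substitute for Lemma~\ref{lem:count} is the following.

\begin{proposition}\label{prop:AP}
Let $0<\epsilon<1/2$ and $0<\delta\le\epsilon^2$. Suppose that $f,g,h\colon\FF_p^n\to[0,1]$ each have mean at most $\epsilon$, and that $\Lambda(f,g,h)=0$. Then there is a subspace $U$ of codimension $O(\epsilon^2\delta^{-1}\log^4(1/\delta))$ such that $f*g*h(x)<\delta$ for all $x\in U$.
\end{proposition}

The proof combines the sampling method of Croot and Sisask~\cite{CS10} with Chang's lemma~\cite{Cha02}, as in the work of Sanders~\cite{San12} and of Schoen and Sisask~\cite{SS16}. Almost-periodicity with additive error, as in~\cite{SS16}, would give a codimension quadratic in $\epsilon^2/\delta$. We gain because the sampling variance is small where the convolution is small. Estimates that take this variance into account already appear in~\cite{CS10} and in the work of Bloom and Sisask~\cite{BS19}. We exploit it by working with the square root of the convolution. We have not optimized the power of the logarithm; see \cite{Fei26,HKL26} for recent savings of that kind.

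We use two standard facts, whose short proofs we include. The first is essentially Okamoto's inequality~\cite{Oka58}.

\begin{lemma}\label{lem:sqrt}
Let $\bar a$ be the average of $s$ independent random variables in $[0,1]$, each with mean $a$. For every positive integer $q$,
\[
\EE\abs{\sqrt{\bar a}-\sqrt a}^{2q}\le2\,q!\,s^{-q}.
\]
\end{lemma}

\begin{proof}
We may assume that $a>0$. By convexity, each variable $W$ satisfies $\EE e^{\lambda W}\le\exp(a(e^\lambda-1))$ for all real $\lambda$. The Chernoff bound then shows that $\PP(\bar a\ge c)$ for $c\ge a$, and $\PP(\bar a\le c)$ for $0\le c\le a$, are at most $e^{-sD(c,a)}$. By \eqref{eq:D}, we get $\PP(|\sqrt{\bar a}-\sqrt a|\ge t)\le2e^{-st^2}$. Integrate this against $2qt^{2q-1}\,dt$.
\end{proof}

\begin{lemma}[Chang]\label{lem:chang}
If $A\subseteq\FF_p^n$ has density $\tau>0$, then the vectors $\xi$ with $\abs{\EE_{t\in A}\chi_\xi(t)}\ge1/2$ span a subspace of dimension at most $8\log(1/\tau)$.
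\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be linearly independent vectors of this kind. Choose complex numbers $c_i$ of modulus one so that $W=\sum_i\operatorname{Re}(c_i\chi_{\xi_i})$ has average at least $d/2$ on $A$. On $\FF_p^n$ the summands are independent, have mean zero, and lie in $[-1,1]$. Jensen's inequality and Hoeffding's lemma give $\tau e^{d/4}\le\EE e^{W/2}\le e^{d/8}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AP}]
Let $\Psi=f*g*h$ and $\alpha=\EE f$. Since $\Psi\le\alpha$, we may assume that $\alpha\ge\delta$. Put
\[
q=\lceil\log_2(1/\delta)\rceil\ge2,\qquad r=q+1,\qquad s=\lceil160\epsilon^2qr^2/\delta\rceil.
\]

We first find many almost-periods. Let $\nu$ be the probability distribution on $\FF_p^n$ proportional to $f$. For $\bx=(x_1,\dots,x_s)\in(\FF_p^n)^s$, define
\[
\varphi(y)=\alpha^{-1}f*g(y)=\EE_{x\sim\nu}\,g(y-x),\qquad\varphi_\bx(y)=\frac1s\sum_{i=1}^sg(y-x_i).
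\]
Call $\bx$ \emph{good} if $\norm{\sqrt{\varphi_\bx}-\sqrt\varphi}_{2q}\le\sqrt{2q/s}$. Applying Lemma~\ref{lem:sqrt} at each $y$ gives
\[
\EE_{\bx\sim\nu^s}\norm{\sqrt{\varphi_\bx}-\sqrt\varphi}_{2q}^{2q}\le2\,q!\,s^{-q}\le\tfrac12(2q/s)^q.
\]
So the good tuples have $\nu^s$-measure at least $1/2$. As $\nu$ is at most $1/\alpha$ times the uniform measure, they have density at least $\alpha^s/2$. They therefore have at least this density in some coset of the diagonal $\{(t,\dots,t)\}$. Fix a good tuple $\bx$ in that coset. The set
\[
A=\{t\in\FF_p^n:(x_1+t,\dots,x_s+t)\text{ is good}\}
\]
has density at least $\alpha^s/2$. Shifting every $x_i$ by $t$ translates $\varphi_\bx$ by $t$. So by the triangle inequality,
\[
\norm{\sqrt{\varphi(\cdot+t)}-\sqrt\varphi}_{2q}\le2\sqrt{2q/s}\qquad(t\in A).
\]

Next we transfer this estimate to $\Psi(x)=\alpha\,\EE_zh(z)\varphi(x-z)$. Note that $\norm h_{q/(q-1)}\le\epsilon^{1-1/q}\le2\epsilon$, because $\epsilon\ge\delta\ge2^{-q}$. For any $x$ and any $t\in A$, the triangle inequality in $L^2(h)$ and H\"older's inequality give
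\begin{align*}
\bigl(\sqrt{\Psi(x+t)}-\sqrt{\Psi(x)}\bigr)^2
&\le\alpha\,\EE_zh(z)\bigl(\sqrt{\varphi(x+t-z)}-\sqrt{\varphi(x-z)}\bigr)^2\\
&\le\alpha\norm h_{q/(q-1)}\frac{8q}s\le\frac{16\epsilon^2q}s\le\frac{\delta}{10r^2}.
\end{align*}
Hence $|\sqrt{\Psi(x+t)}-\sqrt{\Psi(x)}|\le\sqrt{\delta/10}$ whenever $t$ is a sum of $r$ elements of $A$. Let
\[
\Psi'(x)=\EE_{t_1,\dots,t_r\in A}\Psi(x+t_1+\dots+t_r).
\]
Since $\Psi(0)=0$, we obtain
\begin{equation}\label{eq:Psi}
\Psi'(0)\le\delta/10\qquad\text{and}\qquad\Psi(x)\le2\Psi'(x)+\delta/5\quad\text{for all }x.
\end{equation}

Finally we pass to a subspace. Let $a(\xi)=\EE_{t\in A}\chi_\xi(t)$, and let $U$ be the annihilator of $\{\xi:\abs{a(\xi)}\ge1/2\}$. By Lemma~\ref{lem:chang}, its codimension is at most
\[
8\log(2/\alpha^s)=O(sq)=O(\epsilon^2\delta^{-1}q^4).
\]
We have $\Psi'=\sum_\xi\wh\Psi(\xi)a(\xi)^r\chi_\xi$. By Cauchy--Schwarz and Parseval, $\sum_\xi|\wh\Psi(\xi)|\le\alpha\norm g_2\norm h_2\le\epsilon^2$. For $x\in U$, only frequencies with $\abs{a(\xi)}<1/2$ contribute to $\Psi'(x)-\Psi'(0)$. Thus
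\[
\abs{\Psi'(x)-\Psi'(0)}\le2^{1-r}\epsilon^2\le\delta/4.
\]
With \eqref{eq:Psi}, this gives $\Psi(x)\le2(\delta/10+\delta/4)+\delta/5<\delta$ for all $x\in U$.
\end{proof}

\subsection{Constructing the linear map}

We quote the weighted form of the arithmetic removal lemma.

\begin{theorem}[{\cite[Theorem 5.4]{FZ22}}]\label{thm:weighted-arith}
Let $\theta>0$, and let $f,g,h\colon\FF_p^m\to[0,1]$ satisfy $\Lambda(f,g,h)<\delta_p(\theta/4)$. Then there are $f',g',h'\colon\FF_p^m\to[0,1]$ with $\Lambda(f',g',h')=0$ such that each of $\norm{f-f'}_1$, $\norm{g-g'}_1$ and $\norm{h-h'}_1$ is at most $\theta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main-arith}]
Let $\theta=\epsilon/72$, so that $\delta=\delta_p(\theta/4)$. We first note that $\delta\le\epsilon^3$. Otherwise Theorem~\ref{thm:weighted-arith} would apply to the constant functions $f=g=h=\epsilon$. The supports of $f',g',h'$ would then have density at least $71/72$ and contain no triangle, which is impossible. So Proposition~\ref{prop:AP} applies with these $\epsilon$ and $\delta$. Let $m_0=O(\epsilon^2\delta^{-1}\log^4(1/\delta))$ be its bound on the codimension.

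Let $X,Y,Z\subseteq\FF_p^n$ have no triangles. Let $E$ be their disjoint union, and give each element measure $p^{-n}$. Let $\cS$ be the family of all sets
\[
\bigl(X\cap\phi^{-1}(X')\bigr)\sqcup\bigl(Y\cap\phi^{-1}(Y')\bigr)\sqcup\bigl(Z\cap\phi^{-1}(Z')\bigr),
\]
where $\phi\colon\FF_p^n\to\FF_p^m$ is linear, $m\le m_0$, and $X',Y',Z'\subseteq\FF_p^m$ have no triangles. We check the hypothesis of Lemma~\ref{lem:boost} with $k=3$.

A function $u\colon E\to[0,1]$ with integral at most $\epsilon$ gives functions $f,g,h\colon\FF_p^n\to[0,1]$ supported on $X,Y,Z$ respectively, each with mean at most $\epsilon$. They satisfy $\Lambda(f,g,h)=0$. Take the subspace $U$ from Proposition~\ref{prop:AP}, and a linear surjection $\phi\colon\FF_p^n\to\FF_p^m$ with kernel $U$. Let $\bar f,\bar g,\bar h\colon\FF_p^m\to[0,1]$ be the averages of $f,g,h$ over the fibers of $\phi$. Then
\[
\Lambda(\bar f,\bar g,\bar h)=\EE_{x\in U}\,f*g*h(x)<\delta.
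\]
Apply Theorem~\ref{thm:weighted-arith} to $\bar f,\bar g,\bar h$, and let $X',Y',Z'$ be the supports of the resulting functions $f',g',h'$. These sets have no triangles, and
\[
\EE_xf(x)1_{\phi(x)\notin X'}\le\norm{\bar f-f'}_1\le\theta.
\]
The same holds for $g$ and $h$. So the corresponding member of $\cS$ misses $u$-weight at most $3\theta=\epsilon/24$, as required.

Lemma~\ref{lem:boost} now gives $T=O(\log(1/\epsilon))$ members of $\cS$, coming from maps $\phi_t$ and sets $X_t,Y_t,Z_t$, such that all but at most $\epsilon p^n$ elements of $E$ are missed by fewer than $T/3$ of them. Let $\phi=(\phi_1,\dots,\phi_T)$. Let $X^*$ be the set of tuples $(a_1,\dots,a_T)$ in the codomain of $\phi$ with $a_t\notin X_t$ for fewer than $T/3$ values of $t$, and define $Y^*$ and $Z^*$ in the same way. A triangle in $X^*\times Y^*\times Z^*$ would project to a triangle in $X_t\times Y_t\times Z_t$ for some $t$, so there is none. In total, at most $\epsilon p^n$ elements of $X,Y,Z$ are not mapped into $X^*,Y^*,Z^*$ respectively. The codomain of $\phi$ has dimension at most $Tm_0$, and we may pad it with zero coordinates. Hence $m_p(\epsilon)=O(\epsilon^2\delta^{-1}\log(1/\epsilon)\log^4(1/\delta))$.
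\end{proof}

\end{document}
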